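\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{asm}{Assumption}
\newtheorem{exa}{Example}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\DeclareMathOperator*{\med}{med}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\osc}{osc}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pn}{\mathbb{P}_n}
\newcommand{\Gn}{\mathbb{G}_n}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}

\title{Limit Theory of Repeated Medians in Multiple Regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Siegel's repeated median estimates $p$ regression coefficients by $p$ nested medians. Its limit distribution has been known only for $p\leq2$. This paper determines it for every $p$ when the design is elliptical.
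First, we compute all inner population medians in closed form and deduce a root-$n$ deviation bound.
Second, we prove Hadamard differentiability, which gives asymptotic normality and consistency of the bootstrap. The Gaussian efficiency is $4/\pi^2$ however many medians are nested.
Finally, we find the next term of the expansion. For every $p\geq2$, the relative error of the linear approximation is of exact order $1/\log n$.
\end{abstract}

\section{Introduction}

We study the large-sample behavior of the estimator
\begin{equation}\label{eq:rm}
	\hat\theta_j=\med_{i_1}\ \med_{i_2\neq i_1}\ \cdots\med_{i_p\notin\{i_1,\dots,i_{p-1}\}}\theta_j(Z_{i_1},\dots,Z_{i_p}),\qquad j=1,\dots,p,
\end{equation}
where $Z_i=(X_i,Y_i)\in\R^p\times\R$ are observations from a linear model and $\theta(Z_{i_1},\dots,Z_{i_p})$ is the coefficient vector that fits $p$ of them exactly.
This is the {\em repeated median} of Siegel \cite{s1982}, the first regression estimator with a breakdown point of 50\% \cite{rl1987}.

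Its distribution theory has stopped at two medians.
For $p=1$ it is the median of $Y_i/X_i$.
For a straight line, Siegel proved Fisher consistency under symmetric errors.
H\"ossjer, Rousseeuw, and Croux \cite{hrc1994} proved that the slope is asymptotically normal with Gaussian efficiency $4/\pi^2$, the square of that of the sample median, and observed that the limit is approached extremely slowly.
The intercept of the line is treated in \cite{hrr1995} and the bias under contamination in \cite{az2004}.
For $p\geq3$ we know of no limit distribution or rate of convergence under any design.
The delta method for quantiles cannot simply be applied $p$ times, because every median except the innermost is taken at a point where the density is infinite.

This paper finds the rate, the limit distribution, and the second-order term for every $p$ under an elliptical design, the central model of bias-robust regression \cite{my1993,myz1989}. The errors need not be symmetric.
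The starting point is that the population problem can be solved exactly: once some observations are fixed, the remaining medians return the projection of the true coefficient onto the set of coefficients that fit those observations.

The argument runs as follows.
Fixing one more observation moves a coordinate of this projection by a multiple of a product $s\omega$ of independent variables, a residual $s$ and a direction cosine $\omega$.
After normalization, the sampling error $D$ therefore obeys
\[
	D_{\text{current}}=\med\,\{s\omega+D_{\text{next}}\},\qquad \Pr(|s\omega|\leq t)\asymp t\log(1/t),
\]
at all levels but the innermost.
The logarithm is produced by observations for which $s$ and $\omega$ are both small, and these leave the problem almost unchanged.
So the outer medians pass on the error of the innermost one, each adding only a fraction of order $1/\log n$.%
\footnote{That nearly central observations dominate the outer median is also the mechanism in \cite{hrc1994}. The projection formula and the error bounds that are uniform over all partial fits are what allow us to iterate it.}

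\begin{exa}[Gaussian regression]\label{exa:gauss}
Let $Y=X'\theta_0+e$ with independent $X\sim N(0,\Sigma)$ and $e\sim N(0,\sigma^2)$. We obtain
\[
	\sqrt n(\hat\theta_j-\theta_{0,j})\leadsto N\Bigl(0,\frac{\pi^2}{4}\sigma^2(\Sigma^{-1})_{jj}\Bigr)
\]
for every $p$. One might expect each median to cost a factor $2/\pi$, but the efficiency relative to least squares stays at $4/\pi^2$.
\end{exa}

An unknown intercept is covered in two ways: by centering the data before applying (\ref{eq:rm}), or by a constant regressor when the data are multivariate Cauchy.
We do not determine the limit of (\ref{eq:rm}) for general designs. In particular, a constant regressor together with two or more Gaussian regressors remains open, and our theorems do not contain the one in \cite{hrc1994}.

Section \ref{sec:setup} introduces the model and the functional.
Section \ref{sec:rate} gives the closed form and the rate.
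Section \ref{sec:clt} gives the limit distribution and its bootstrap version.
Section \ref{sec:second} treats the remainder.
Proofs are collected in Section \ref{sec:proofs} and auxiliary lemmas in the Appendix.

\section{The Setup}\label{sec:setup}

Let $Z_1,Z_2,\dots$ be i.i.d.\ copies of $Z=(X,Y)\sim P$, where $Y=X'\theta_0+e$ and $X\neq0$ almost surely.
Write $\Pn$ for the empirical measure and $\Gn:=\sqrt n(\Pn-P)$.
The following is in force throughout.

\begin{asm}
There is a positive definite $\Sigma$ such that, with $\tilde X:=\Sigma^{-1/2}X$, the direction $U:=\tilde X/|\tilde X|$ is uniform on the unit sphere, and $\varepsilon:=e/|\tilde X|$ is independent of $U$ and has a bounded continuous density $g$ with $g(0)>0$.
\end{asm}

The results are stated in terms of
\[
	\kappa:=2g(0)\E|U_1|,\qquad \sigma_c:=(c'\Sigma^{-1}c)^{1/2}\quad(c\in\R^p\setminus\{0\}).
\]

\begin{exa}[Elliptical regressors]\label{exa:ell}
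Let $X$ be centered elliptical with $\E|X|<\infty$. Let $e$ be independent of $X$ with a bounded continuous density $f$, $f(0)>0$.
Then the assumption holds with $g(t)=\E[|\tilde X|f(t|\tilde X|)]$ and $\kappa=2f(0)\E|\tilde X_1|$.
In Example \ref{exa:gauss}, $\kappa=2/(\pi\sigma)$.
\end{exa}

\begin{exa}[A constant regressor]\label{exa:cauchy}
Let $X=(1,W)$, where $(W,Y)$ is multivariate Cauchy with any location and any nonsingular scatter.
Then $(X,e)=(AG,\sigma G_{p+1})/G_1$ for an invertible $A$, some $\sigma>0$, and independent standard normals $G=(G_1,\dots,G_p)$ and $G_{p+1}$.
Multiplying each observation by its $\sgn G_1$ does not change (\ref{eq:rm}). Afterwards the assumption holds with $\Sigma=AA'$ and $\kappa=2/(\pi\sigma)$.
\end{exa}

We regard (\ref{eq:rm}) as a functional of the distribution.
A {\em flat} is an affine subspace $F=a+V$ of $\R^p$, always written with $a\perp V$.
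A point $z=(x,y)$ {\em cuts} $F$ if $x\notin V^\perp$. In that case $F_z:=\{\theta\in F:x'\theta=y\}$ is a flat of one dimension less.

\begin{defn}
For a probability measure $Q$ on $\R^{p+1}$ and a vector $c$, let $H_Q(\{a\}):=c'a$ and, recursively,
\[
	H_Q(F):=\med\,H_Q(F_z),\qquad z\sim Q(\,\cdot\mid z\text{ cuts }F).
\]
The {\em repeated median functional} is $T_c(Q):=H_Q(\R^p)$.%
\footnote{The median is the midpoint of the median interval, although any measurable choice works. If the conditioning event is null, set $H_Q(F)=0$. This does not occur when $\|Q-P\|<1$ in the norm defined below.}
\end{defn}

Any $p$ of the $X_i$ are linearly independent almost surely. Hence $\hat\theta_j=T_c(\Pn)$ for $n\geq p$ when $c$ is the $j$th coordinate vector.

Let $\cC$ consist of the Boolean combinations of at most $10(p+1)$ sets $\{q>0\}$, where each $q$ is a polynomial on $\R^{p+1}$ of degree at most $10$.
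This class is invariant under invertible affine maps. It is a VC class with a finite-dimensional parametrization, and so it is Donsker \cite[Chapter 2.6]{vw1996}.
For a signed measure $\nu$, put
\[
	\|\nu\|:=\sup_{A\in\cC}|\nu(A)|,\qquad \osc(\nu,\xi):=\sup\{|\nu(A)-\nu(B)|:A,B\in\cC,\ P(A\triangle B)\leq\xi\}.
\]
The letter $C$ denotes finite positive constants that depend only on $p$ and $g$.

\section{Rate of Convergence of Repeated Medians}\label{sec:rate}

The first result identifies all inner medians at the model and shows that the functional is Lipschitz there.

\begin{thm}[Projection formula]\label{thm:lip}
For a flat $F$, let $\theta_F$ minimize $(\theta-\theta_0)'\Sigma(\theta-\theta_0)$ over $\theta\in F$. Then $H_P(F)=c'\theta_F$, and in particular $T_c(P)=c'\theta_0$.
Moreover, every $Q$ with $\|Q-P\|\leq1/C$ satisfies
\[
	|T_c(Q)-c'\theta_0|\leq C\sigma_c\|Q-P\|.
\]
\end{thm}

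Since the bound is deterministic, it also applies to corrupted samples.

\begin{prop}\label{prop:dev}
Let $\alpha,t\geq0$ satisfy $\delta:=\alpha+\sqrt{(1+t)/n}\leq1/C$.
With probability at least $1-\exp(-t)$, we have $|T_c(Q)-c'\theta_0|\leq C\sigma_c\delta$ for every $c$ and every empirical measure $Q$ obtained by replacing at most $\alpha n$ of $Z_1,\dots,Z_n$.
\end{prop}

\section{Weak Convergence of Repeated Medians}\label{sec:clt}

We differentiate $T_c$ along perturbations that behave like empirical processes.

\begin{defn}
Let $\delta_n\to0$ be positive. Probability measures $Q_n$ form a {\em regular sequence} at rate $\delta_n$ if $\nu_n:=(Q_n-P)/\delta_n$ satisfies $\sup_n\|\nu_n\|<\infty$ and $\lim_{\xi\downarrow0}\limsup_n\osc(\nu_n,\xi)=0$.
\end{defn}

\begin{thm}[Differentiability]\label{thm:diff}
Every regular sequence satisfies $T_c(Q_n)=c'\theta_0+Q_n\psi_c+o(\delta_n)$, where
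\[
	\psi_c(x,y):=\frac{\sigma_c}{\kappa}\sgn(y-x'\theta_0)\sgn(c'\Sigma^{-1}x).
\]
\end{thm}

In particular, $T_c$ is Hadamard differentiable at $P$ for the norm $\|\cdot\|$, tangentially to the functions on $\cC$ that are uniformly continuous for $P(A\triangle B)$.
The limit distribution follows.

\begin{prop}[Asymptotic normality]\label{prop:clt}
For every $c$, we have $\sqrt n(T_c(\Pn)-c'\theta_0)=\Gn\psi_c+o_P(1)$. Hence $\sqrt n(\hat\theta-\theta_0)\leadsto N(0,\Omega)$, where, with $S:=\Sigma^{-1}$,
\[
	\Omega_{jk}=\frac{2\sqrt{S_{jj}S_{kk}}}{\pi\kappa^2}\arcsin\frac{S_{jk}}{\sqrt{S_{jj}S_{kk}}}.
\]
\end{prop}

\begin{rem}
The influence function has the smallest possible supremum norm.
In Example \ref{exa:ell}, let $f$ be unimodal about $0$ with finite Fisher information, and let $\E|X|^2<\infty$.
The influence function $\psi$ of any regular asymptotically linear estimator of $c'\theta_0$ satisfies $\E[\psi(Z)X(-f'/f)(e)]=c$.
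As in the classical argument \cite{hrrs1986}, multiplying by $c'\Sigma^{-1}$ gives $\sigma_c^2\leq\|\psi\|_\infty\,\sigma_c\E|\tilde X_1|\cdot2f(0)$. Thus $\|\psi\|_\infty\geq\|\psi_c\|_\infty$.
The repeated median attains this bound in all coordinates at once, without an estimate of $\Sigma$.
\end{rem}

The matrix $\Omega$ involves a density, which the bootstrap avoids estimating.

\begin{prop}[Bootstrap]\label{prop:boot}
Let $\hat\theta^*$ be the repeated median of the empirical measure $\Pn^*$ of a nonparametric bootstrap sample. Given the data, the law of $\sqrt n(\hat\theta^*-\hat\theta)$ converges weakly to $N(0,\Omega)$ in probability.
\end{prop}

Now suppose that the intercept and the center of the regressors are unknown. This means that we observe $Z_i+\zeta$ for an unknown $\zeta\in\R^{p+1}$.

\begin{prop}[Unknown intercept]\label{prop:center}
In Example \ref{exa:ell}, let $e$ have median zero and let $Z$ have a density with an integrable weak gradient.
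If $\hat\zeta=\zeta+O_P(n^{-1/2})$, then the conclusions of Proposition \ref{prop:clt} hold, with the same $\Gn\psi_c$ and $\Omega$, for the repeated median of the centered observations $Z_i+\zeta-\hat\zeta$.
\end{prop}

For symmetric $e$ and $p\geq2$, the vector of coordinatewise sample medians can serve as $\hat\zeta$.

\section{Convergence of the Remainder}\label{sec:second}

For a single median, the remainder in the linear approximation is smaller than the main term by a power of $n$. With two or more medians it is smaller only by a logarithm.

\begin{thm}[Second-order expansion]\label{thm:second}
Let $p\geq2$ and let $g$ be Lipschitz. For each $c$ there is $\chi_c\in L_2(P)$ with $P\chi_c=0$ and $P\chi_c^2>0$ such that
\[
	\sqrt n(T_c(\Pn)-c'\theta_0)=\Gn\psi_c+\frac{2\,\Gn\chi_c+o_P(1)}{\log n}.
\]
\end{thm}

Thus the remainder in Proposition \ref{prop:clt}, multiplied by $\log n$, has a nondegenerate normal limit.
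The function $\chi_c$ is given explicitly in the proof. The Lipschitz condition holds in Examples \ref{exa:gauss} and \ref{exa:cauchy}.

\section{Proofs}\label{sec:proofs}

The map $(x,y)\mapsto(\Sigma^{-1/2}x,y-x'\theta_0)$ preserves $\cC$ and turns a fit $\theta$ into $\Sigma^{1/2}(\theta-\theta_0)$.
It therefore suffices to prove Theorems \ref{thm:lip}, \ref{thm:diff}, and \ref{thm:second} for
\[
	\theta_0=0,\qquad\Sigma=I,\qquad|c|=1.
\]

For a flat $F=a+V$ of dimension $m$, let $\Pi$ be the orthogonal projection onto $V$ and put
\[
	b:=\Pi c,\qquad D_Q(F):=H_Q(F)-c'a.
\]
If $b=0$, then $c'\theta$ is constant on $F$ and $D_Q(F)=0$.
Otherwise let $\beta:=b/|b|$ and, for $z$ cutting $F$,
\[
	s:=\frac{y-x'a}{|\Pi x|},\qquad v:=\frac{\Pi x}{|\Pi x|},\qquad\omega:=\beta'v.
\]
The flat $F_z$ then has
\begin{equation}\label{eq:update}
	a_z=a+sv,\qquad V_z=V\cap v^\perp,\qquad b_z=b-|b|\omega v,\qquad|b_z|=|b|\sqrt{1-\omega^2}.
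\end{equation}
Since $c'a_z-c'a=|b|s\omega$, the definition of $H_Q$ becomes
\begin{equation}\label{eq:rec}
	D_Q(F)=\med\,\{|b|s\omega+D_Q(F_z)\},\qquad z\sim Q(\,\cdot\mid z\text{ cuts }F).
\end{equation}
Sets described through $s$, $v$, or $\omega$ are understood to contain only points that cut $F$.
After denominators and square roots are cleared, those to which we apply $\|\cdot\|$ or $\osc$ belong to $\cC$.

Under $P$, almost every $z$ cuts $F$.
Orthogonal maps that fix $V^\perp$ pointwise preserve the law of $(U,\varepsilon)$ and leave $s$ unchanged.
So $v$ is uniform on the unit sphere of $V$ and is independent of $s$.
The density of $s$ is
\begin{equation}\label{eq:dens}
	\gamma_F(t)=\E[\rho\,g(t\rho+U'a)],\qquad\rho:=|\Pi U|.
\end{equation}
For $m=1$, $\omega$ is a fair sign. For $m\geq2$, it has density $\varphi_m(t)\propto(1-t^2)^{(m-3)/2}$ on $(-1,1)$.
In both cases $s\omega$ is symmetric and has no atom.

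\subsection{Rate of Convergence of Repeated Medians}

The next lemma carries an error bound through one median. We use it three times.

\begin{lem}\label{lem:step}
Let $b\neq0$, $B\in\cC$, $\lambda\in\R$, and $\eta,\tau\geq0$. Suppose that
\begin{enumerate}[i.]
\item $|D_Q(F_z)-\lambda|\leq\eta+|b||s\omega|$ for every $z\notin B$ that cuts $F$;
\item $P(|s\omega|\leq\tau)>2P(B)+4\|Q-P\|$.
\end{enumerate}
Then $|D_Q(F)-\lambda|\leq\eta+2|b|\tau$.
\end{lem}

\begin{proof}
By symmetry, $A:=\{s\omega\leq\tau\}$ has $P(A)=\frac12+\frac12P(|s\omega|\leq\tau)$.
Hence $Q(A\setminus B)\geq P(A)-P(B)-2\|Q-P\|>\frac12$, and conditioning on cutting $F$ can only raise this probability.
On $A\setminus B$, the variable in (\ref{eq:rec}) is at most $\lambda+\eta+|b|(s\omega+|s\omega|)\leq\lambda+\eta+2|b|\tau$, and so is each of its medians.
The lower bound follows in the same way from $\{s\omega\geq-\tau\}$.
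\end{proof}

\begin{lem}\label{lem:global}
If $\|Q-P\|\leq\delta$ and $0<\delta\leq1/C$, then $|D_Q(F)|\leq C\delta|b|(1+|a|)$ for every flat $F$.
\end{lem}

\begin{proof}
The bound holds with constant $0$ in dimension $0$. Suppose it holds with constant $K$ in dimension $m-1$, and let $F$ have dimension $m$ and $b\neq0$.
By (\ref{eq:update}),
\[
	|D_Q(F_z)|\leq K\delta|b|(1+|a|)+K\delta|b||s|.
\]
So condition (i) of Lemma \ref{lem:step} holds with $\lambda=0$, $\eta=K\delta|b|(1+|a|)$, and $B=\{|\omega|\leq K\delta\}$.
Take $\tau=K'\delta(1+|a|)$. If $K'\delta\leq1$, Lemma \ref{lem:ball} gives
\[
	P(|s\omega|\leq\tau)\geq P(|s|\leq\tau)\geq K'\delta/C,\qquad P(B)\leq CK\delta.
\]
Thus (ii) holds for $K'=C(2CK+5)$. This gives the bound in dimension $m$ with constant $K+2K'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lip}]
Take $Q=P$ and let $\delta\downarrow0$ in Lemma \ref{lem:global}. Then $H_P(F)=c'a$, and $a=\theta_F$.
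For the inequality, take $F=\R^p$, for which $a=0$ and $b=c$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:dev}]
Since $\cC$ is a VC class, $\E\|\Pn-P\|\leq C/\sqrt n$ \cite[Theorem 2.14.1]{vw1996}.
By the bounded differences inequality, $\|\Pn-P\|\leq C/\sqrt n+\sqrt{t/(2n)}$ with probability at least $1-\exp(-t)$.
Also $\|Q-\Pn\|\leq\alpha$. Now apply Theorem \ref{thm:lip}.
\end{proof}

\subsection{Weak Convergence of Repeated Medians}

We linearize all inner medians at once. For $a\perp b$ with $0<|b|\leq1$, define
\[
	\kappa(a):=2\E[|U'\beta|\,g(U'a)],\qquad\psi_{a,b}(z):=\frac{|b|}{\kappa(a)}\sgn(y-x'a)\sgn(b'x).
\]
The number $\kappa(a)$ is a continuous function of $|a|$ alone, and $\psi_{0,c}=\psi_c$.
Reflecting $U$ along $b$ shows that $P\psi_{a,b}=0$.
For the line $F=a+\R b$ we have $\kappa(a)=2\gamma_F(0)$, so Lemma \ref{lem:ball} (ii) gives
\begin{equation}\label{eq:psibound}
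	|\psi_{a,b}|\leq1/\kappa(a)\leq C(1+|a|).
\end{equation}
Let $A_\pm(a,b):=\{\pm(y-x'a)(b'x)>0\}$.
Passing from $(a,b)$ to $(\tilde a,\tilde b)$ changes the sign of this product only if $|\varepsilon-U'a|\leq|a-\tilde a|$ or $|U'\beta|\leq|\beta-\tilde\beta|$. Therefore
\begin{equation}\label{eq:symdiff}
	P\bigl(A_\pm(a,b)\triangle A_\pm(\tilde a,\tilde b)\bigr)\leq C(|a-\tilde a|+|\beta-\tilde\beta|).
\end{equation}

Given a regular sequence, write $D_n:=D_{Q_n}$ and
\[
	L_n(a,b):=\nu_n\psi_{a,b}=\frac{|b|}{\kappa(a)}[\nu_n(A_+)-\nu_n(A_-)].
\]
For $R\geq1$, let $\cK_R:=\{(a,b):a\perp b,\ |a|\leq R,\ 1/R\leq|b|\leq1\}$.
By (\ref{eq:psibound}) and (\ref{eq:symdiff}), the functions $L_n$ are uniformly bounded and asymptotically equicontinuous on this compact set.

\begin{lem}\label{lem:lin}
For a regular sequence and each $R$, $D_n(F)/\delta_n-L_n(a,b)\to0$ uniformly over the flats with $(a,b)\in\cK_R$.
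\end{lem}

\begin{proof}
We use induction on $m$.
The set $A_-$ differs from the complement of $A_+$ by a $P$-null set, and $\nu_n$ has total mass zero.
Hence $|\nu_n(A_-)+\nu_n(A_+)|\leq\osc(\nu_n,0)$. Likewise, $\{s\omega\leq0\}$ differs from $A_-$ by a $P$-null set. In every dimension we thus have
\begin{equation}\label{eq:half}
	\Bigl|\nu_n(s\omega\leq0)+\frac{\kappa(a)L_n(a,b)}{2|b|}\Bigr|\leq2\osc(\nu_n,0),\qquad Q_n(z\text{ does not cut }F)\leq\delta_n\osc(\nu_n,0).
\end{equation}

Let $m=1$. By (\ref{eq:dens}), the density of $s\omega$ is bounded and tends to $\kappa(a)/2$ at the origin, uniformly in $|a|\leq R$.
Moreover, $|\nu_n(s\omega\leq\delta_nt)-\nu_n(s\omega\leq0)|\leq\osc(\nu_n,C\delta_n|t|)$.
Uniformly over bounded $t$ and over $\cK_R$, it follows that
\begin{equation}\label{eq:base}
	Q_n(s\omega\leq\delta_nt\mid z\text{ cuts }F)=\frac12+\delta_n\Bigl[\frac{\kappa(a)}{2}\Bigl(t-\frac{L_n(a,b)}{|b|}\Bigr)+o(1)\Bigr].
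\end{equation}
Since $D_n(F)=|b|\med s\omega$ and $\kappa(a)$ is bounded away from zero, the claim holds for $m=1$.

Let $m\geq2$ and fix $\eta>0$.
If $|s|\vee|\omega|\leq1/2$, then $(a_z,b_z)\in\cK_{2R}$.
By the induction hypothesis and equicontinuity, there is $\xi\in(0,1/2)$ such that, for large $n$,
\[
	|D_n(F_z)-\delta_nL_n(a,b)|\leq\eta\delta_n\qquad\text{if }|s|\vee|\omega|\leq\xi.
\]
For all other $z$, Lemma \ref{lem:global} bounds the left side by $K\delta_n|b|(1+|s|)$, where $K$ does not depend on $n$, $F$, or $z$.
Put $B:=\{|s|\wedge|\omega|\leq2K\delta_n/\xi\}$ and let $z\notin B$.
If $|s|>\xi$, then $|s\omega|\geq2K\delta_n|s|/\xi\geq K\delta_n(1+|s|)$.
If $|s|\leq\xi<|\omega|$, then $|s\omega|\geq2K\delta_n\geq K\delta_n(1+|s|)$.
So condition (i) of Lemma \ref{lem:step} holds with $\lambda=\delta_nL_n(a,b)$ and with $\eta\delta_n$ in place of $\eta$.

By Lemma \ref{lem:ball}, $P(B)=O(\delta_n)$, whereas $P(|s\omega|\leq\eta\delta_n)/\delta_n\to\infty$, both uniformly in $F$.
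Hence (ii) holds with $\tau=\eta\delta_n$ for large $n$, and $|D_n(F)/\delta_n-L_n(a,b)|\leq3\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:diff}]
Apply Lemma \ref{lem:lin} to $F=\R^p$ and use $P\psi_c=0$.
\end{proof}

\begin{proof}[Proofs of Propositions \ref{prop:clt} and \ref{prop:boot}]
Since $\cC$ is Donsker, Lemma \ref{lem:transfer} applies to $\Pn$ and gives the expansion.
The covariance follows from $\E[\sgn(\beta'U)\sgn(\tilde\beta'U)]=\frac2\pi\arcsin(\beta'\tilde\beta)$ for unit vectors $\beta$ and $\tilde\beta$.

The bootstrap process $\sqrt n(\Pn^*-\Pn)$ indexed by a Donsker class has the same weak limit as $\Gn$, both conditionally and unconditionally \cite[Theorem 3.6.1]{vw1996}.
So Lemma \ref{lem:transfer} also applies to $\Pn^*$ under the joint law of the data and the resampling.
Subtracting the two expansions gives $\sqrt n(T_c(\Pn^*)-T_c(\Pn))=\sqrt n(\Pn^*-\Pn)\psi_c+o_P(1)$.
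By Markov's inequality, the remainder is also negligible conditionally, in probability. The bootstrap central limit theorem for bounded vectors completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:center}]
Let $h_n:=\hat\zeta-\zeta$ and let $f_Z$ be the density of $Z$. The centered sample has empirical measure $Q_n(A)=\Pn(A+h_n)$.
The map $h\mapsto f_Z(\cdot+h)$ is differentiable in $L_1$. Hence, uniformly in $A\in\cC$,
\[
	\sqrt n(Q_n-P)(A)=\Gn(A+h_n)+\sqrt n\,h_n'\int_A\nabla f_Z+o_P(1).
\]
The first term is bounded and asymptotically equicontinuous in probability, because $\cC$ is translation invariant and $P((A\triangle B)+h)\leq P(A\triangle B)+|h|\int|\nabla f_Z|$.
So is the second. Indeed, $\nabla f_Z=0$ almost everywhere on $\{f_Z=0\}$, so the finite measure $|\nabla f_Z|\,dz$ is absolutely continuous with respect to $P$.
Lemma \ref{lem:transfer} now yields
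\[
	\sqrt n(T_c(Q_n)-c'\theta_0)=\Gn\psi_c(\cdot-h_n)+\sqrt n\,P\psi_c(\cdot-h_n)+o_P(1).
\]
The first term is $\Gn\psi_c+o_P(1)$ by equicontinuity.
Since $X$ and $e$ are independent, $P\psi_c(\cdot-h)$ is a constant times a product of two expected signs. Each is Lipschitz in $h$ and vanishes at $h=0$.
So the second term is $O_P(\sqrt n|h_n|^2)=o_P(1)$.
\end{proof}

\subsection{Convergence of the Remainder}

In this subsection $p\geq2$ and $g$ is Lipschitz, so $\kappa(\cdot)$ is Lipschitz too.
We first consider deterministic sequences for which
\begin{equation}\label{eq:holder}
	\osc(\nu_n,\xi)\leq M(\xi+\delta_n)^{1/3}\qquad\text{for all }\xi\geq0.
\end{equation}
Such sequences are regular. Constants $K$ may depend on $M$. Put
\[
	\ell_n:=\log(1/\delta_n),\qquad\lambda_n:=L_n(0,c),\qquad\Delta_n(F):=D_n(F)/\delta_n-\lambda_n,\qquad w=w(F):=|a|+|b-c|.
\]
By (\ref{eq:update}), $w(F_z)\leq w(F)+|s|+|\omega|$.
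By (\ref{eq:symdiff}) and (\ref{eq:holder}),
\begin{equation}\label{eq:Lholder}
	|L_n(a,b)-\lambda_n|\leq K(w+\delta_n)^{1/3}\qquad\text{if }w\leq1/2.
\end{equation}
The term $o(1)$ in (\ref{eq:base}) is now $O(\delta_n^{1/3})$. Therefore, for large $n$,
\begin{equation}\label{eq:line}
	|\Delta_n(F)|\leq K(w+\delta_n)^{1/3}\qquad\text{if }m=1\text{ and }w\leq1/2.
\end{equation}

\begin{lem}\label{lem:envelope}
Under (\ref{eq:holder}), for large $n$, every flat satisfies $|\Delta_n(F)|\leq K(w+w^{1/3}+1/\ell_n)$.
\end{lem}

\begin{proof}
Lemma \ref{lem:global} covers $w>1/2$, and (\ref{eq:line}) then covers $m=1$.
Let $m\geq2$ and $w\leq1/2$, so that $|b|\geq1/2$. If $K$ is the constant for dimension $m-1$, then
\[
	|\Delta_n(F_z)|\leq K(w+w^{1/3}+1/\ell_n)+K(|s|+|\omega|+|s|^{1/3}+|\omega|^{1/3}).
\]
The last term is at most $|b||s\omega|/\delta_n$ outside
\[
	B:=\bigl\{\min(|\omega|,\,|s|,\,|s|^{2/3}|\omega|,\,|s||\omega|^{2/3})\leq8K\delta_n\bigr\}.
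\]
By independence and Lemma \ref{lem:ball} (i), $P(B)\leq CK\delta_n$.
For $\tau=K'\delta_n/\ell_n$ and large $n$, Lemma \ref{lem:ball} (iii) gives $P(|s\omega|\leq\tau)\geq K'\delta_n/C$.
Choose $K'$ large and apply Lemma \ref{lem:step} with $\lambda=\delta_n\lambda_n$.
\end{proof}

Suppose in addition that $L_n\to L$ uniformly on every $\cK_R$, and let $\lambda:=L(0,c)$.
Then $L$ is continuous, $|L|\leq K(1+|a|)$, and $|L-\lambda|\leq Kw^{1/3}$ for $w\leq1/2$.
Write $\gamma_m$ for the density (\ref{eq:dens}) when $a=0$ and $\dim V=m$.
For $m\geq2$ and a unit vector $\bar v\perp c$, let $v_\omega:=\omega c+\sqrt{1-\omega^2}\,\bar v$ and
\begin{equation}\label{eq:J}
\begin{split}
	J_m(\bar v):=\frac{\kappa\lambda}{4\gamma_m(0)\varphi_m(0)}&+\int_{\R}\frac{L(s\bar v,c)-\lambda}{2|s|}\,\frac{\gamma_m(s)}{\gamma_m(0)}\,ds\\
	&+\int_{-1}^1\frac{L(0,c-\omega v_\omega)-\lambda}{2|\omega|}\,\frac{\varphi_m(\omega)}{\varphi_m(0)}\,d\omega.
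\end{split}
\end{equation}
The integrals converge absolutely and are continuous in $\bar v$.
On the $m$-dimensional subspaces $V$ that contain $c$, define continuous functions by $\Lambda_1:=0$ and
\[
	\Lambda_m(V):=\E[\Lambda_{m-1}(V\cap\bar v^\perp)+J_m(\bar v)],
\]
where $\bar v$ is uniform on the unit sphere of $V\cap c^\perp$.

\begin{lem}\label{lem:second}
In this situation, let $F_n=a_n+V_n$ be flats of dimension $m$ with $\ell_n^3w(F_n)\to0$ and $V_n\to V$. Then $\ell_n\Delta_n(F_n)\to\Lambda_m(V)$.
\end{lem}

\begin{proof}
For $m=1$ this follows from (\ref{eq:line}). Let $m\geq2$ and assume the claim for $m-1$.
Define $s$, $v$, and $\omega$ relative to $F_n$, and write $v=\omega\beta_n+\sqrt{1-\omega^2}\,\bar v$ with a unit vector $\bar v\perp\beta_n$.
Under $P$, the variables $s$, $\omega$, and $\bar v$ are independent. The density of $s$ converges uniformly to $\gamma_m$, and the law of $\bar v$ converges to the uniform law on the unit sphere of $V\cap c^\perp$.

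Fix $t\in\R$ and let the constants depend on it. The variable in (\ref{eq:rec}) is at most $\delta_n(\lambda_n+t/\ell_n)$ exactly on
\[
	A_n:=\{s\omega\leq\delta_n\Theta_n(z)\},\qquad\Theta_n(z):=\frac{t/\ell_n-\Delta_n((F_n)_z)}{|b_n|}.
\]
We will show that
\begin{equation}\label{eq:goal}
	\delta_n^{-1}[Q_n(A_n)-1/2]\to2\gamma_m(0)\varphi_m(0)[t-\Lambda_m(V)].
\end{equation}
By (\ref{eq:half}), conditioning on cutting $F_n$ changes probabilities by $o(\delta_n)$. So the lemma follows from (\ref{eq:goal}) by taking $t$ on either side of $\Lambda_m(V)$.

Let $A_n^0:=\{s\omega\leq0\}$. By (\ref{eq:half}), $\delta_n^{-1}[Q_n(A_n^0)-1/2]\to-\kappa\lambda/2$.
It remains to evaluate $\delta_n^{-1}[Q_n(A_n)-Q_n(A_n^0)]$. Regularity gives
\begin{equation}\label{eq:smallsets}
	Q_n(B_n)=P(B_n)+o(\delta_n)\qquad\text{if }B_n\in\cC\text{ and }P(B_n)\to0.
\end{equation}
Fix $\xi\in(0,1/2)$, put $r:=|s|\vee|\omega|$, and split the points that cut $F_n$ into four regions.

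(a) $r\leq\ell_n^{-4}$. Here $\ell_n^3w((F_n)_z)\to0$ uniformly.
By the induction hypothesis, $\ell_n\Theta_n(z_n)\to t-\Lambda_{m-1}(V\cap\bar v^\perp)$ whenever $z_n$ lies in this region and $\bar v(z_n)\to\bar v$.
Partition the values of $\bar v$ by finitely many small cubes whose faces are null for the limit law.
For large $n$, $\ell_n\Theta_n$ then lies between two arbitrarily close constants on each cube.
For each constant, (\ref{eq:smallsets}) lets us compute the contribution of the cube under $P$.
The planar set $\{0<s\omega\leq\tau,\ |s|\vee|\omega|\leq r_0\}$ has area $2\tau(1+\log(r_0^2/\tau))$ for $\tau\leq r_0^2$. Thus, for any fixed real $t'$,
\[
	P(r\leq\ell_n^{-4},\ s\omega\leq\delta_nt'/\ell_n)-P(r\leq\ell_n^{-4},\ s\omega\leq0)=\delta_n[2\gamma_m(0)\varphi_m(0)t'+o(1)].
\]
Refining the partition, we find that the contribution of this region converges to
\[
	2\gamma_m(0)\varphi_m(0)[t-\E\Lambda_{m-1}(V\cap\bar v^\perp)].
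\]

(b) $\ell_n^{-4}<r\leq\xi$. By Lemma \ref{lem:envelope}, $|\Theta_n|\leq K(r^{1/3}\vee\ell_n^{-1})$.
In this region, $A_n\triangle A_n^0$ lies in the part where $|s\omega|\leq K\delta_n(r^{1/3}\vee\ell_n^{-1})$.
That part belongs to $\cC$ and has $P$-probability at most
\[
	K\delta_n\int_{\ell_n^{-4}}^\xi\Bigl(r^{-2/3}+\frac1{\ell_nr}\Bigr)dr\leq K\delta_n(\xi^{1/3}+o(1)).
\]
By (\ref{eq:smallsets}), the contribution is at most $K\xi^{1/3}+o(1)$ in absolute value.

(c) $|s|>1/\xi$ or $|\omega|>1-\xi$. By Lemma \ref{lem:global}, $|\Theta_n|\leq K(1+|s|)$.
In this region, $A_n\triangle A_n^0$ lies in $\{|s|>1/\xi,\ |\omega|\leq K\delta_n\}\cup\{|\omega|>1-\xi,\ |s|\leq K\delta_n\}$ for large $n$.
The contribution is at most $K[P(|s|>1/\xi)+P(|\omega|>1-\xi)]+o(1)$ in absolute value.
Since $|s|\leq(|\varepsilon|+1)/\rho$ for large $n$, the bracket tends to zero with $\xi$, uniformly in such $n$.

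(d) $r>\xi$, $|s|\leq1/\xi$, and $|\omega|\leq1-\xi$. Here $(a_z,b_z)$ stays in some $\cK_R$.
By Lemma \ref{lem:lin}, $\Theta_n$ is bounded, and $\Theta_n(z_n)\to\lambda-L(sv_\omega,c-\omega v_\omega)$ whenever the coordinates of $z_n$ converge to $(s,\omega,\bar v)$.
As in (a), we bracket $\Theta_n$ by step functions on small boxes in $(s,\omega,\bar v)$ and compute under $P$.
The set $A_n\triangle A_n^0$ lies within $O(\delta_n)$ of the axes $\omega=0$ and $s=0$.
For a constant threshold $\Theta$, its signed width is $\delta_n\Theta/|s|$ along the first axis and $\delta_n\Theta/|\omega|$ along the second.
So the contribution converges to
\[
	\varphi_m(0)\,\E\int_{\xi<|s|\leq1/\xi}\frac{\lambda-L(s\bar v,c)}{|s|}\gamma_m(s)\,ds+\gamma_m(0)\,\E\int_{\xi<|\omega|\leq1-\xi}\frac{\lambda-L(0,c-\omega v_\omega)}{|\omega|}\varphi_m(\omega)\,d\omega.
\]

Add the four contributions to $-\kappa\lambda/2$ and let $\xi\downarrow0$. Comparison with (\ref{eq:J}) gives (\ref{eq:goal}).
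\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:second}]
When the recursion for $\Lambda_m$ starts from $V=\R^p$, each successive direction is marginally uniform on the unit sphere of $c^\perp$.
Thus $\Lambda_p(\R^p)=\sum_{m=2}^p\E J_m(\bar v)$ with $\bar v$ so distributed. For $\delta>0$, define
\begin{equation}\label{eq:chi}
\begin{split}
	\chi^\delta:=\sum_{m=2}^p\E_{\bar v}\biggl[\frac{\kappa\psi_c}{4\gamma_m(0)\varphi_m(0)}&+\int_{|s|>\delta}\frac{\psi_{s\bar v,c}-\psi_c}{2|s|}\,\frac{\gamma_m(s)}{\gamma_m(0)}\,ds\\
	&+\int_{\delta<|\omega|<1}\frac{\psi_{0,c-\omega v_\omega}-\psi_c}{2|\omega|}\,\frac{\varphi_m(\omega)}{\varphi_m(0)}\,d\omega\biggr].
\end{split}
\end{equation}
By (\ref{eq:psibound}), this is a bounded function of $z$, and it has mean zero.
By (\ref{eq:symdiff}), $\|\psi_{a,b}-\psi_c\|_{L_2(P)}\leq Cw^{1/2}$ for $w\leq1/2$.
So $\chi^\delta$ converges in $L_2(P)$ as $\delta\downarrow0$. Let $\chi_c$ be its limit.

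Consider any sequence satisfying (\ref{eq:holder}).
By the Arzel\`a--Ascoli argument, each subsequence has a further one along which $L_n$ converges uniformly on every $\cK_R$.
Along it, $\ell_n\Delta_n(\R^p)\to\Lambda_p(\R^p)$ by Lemma \ref{lem:second}.
Also $\nu_n\chi^{\delta_n}\to\Lambda_p(\R^p)$ by Fubini's theorem and dominated convergence, using (\ref{eq:psibound}) and (\ref{eq:Lholder}). Hence
\[
	\ell_n\Delta_n(\R^p)-\nu_n\chi^{\delta_n}\to0.
\]
As the sequence was arbitrary, this holds uniformly over the measures satisfying (\ref{eq:holder}) with a given $M$.

Take $\delta_n=n^{-1/2}$, so that $\ell_n=\frac12\log n$.
By Lemma \ref{lem:modulus}, $\Gn$ satisfies (\ref{eq:holder}) with probability at least $1-C/M$.
By Chebyshev's inequality, $\Gn(\chi^{\delta_n}-\chi_c)=o_P(1)$. This proves the expansion.

It remains to show that $\chi_c\neq0$.
Choose a smooth $\Gamma\geq0$ with compact support in $\{g>g(0)/2\}$ such that $\Gamma(0)=0$ and $\Gamma>0$ on a punctured neighborhood of $0$.
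Let $h:=-(c'U)\Gamma'(\varepsilon)/(2g(\varepsilon))$, set to zero off the support of $\Gamma$. Integrating over $\varepsilon$ first,
\[
	P(\psi_{a,b}h)=\frac{|b|}{\kappa(a)}\E[(c'U)\sgn(b'U)\Gamma(U'a)].
\]
This vanishes if $a=0$, and it is positive if $b=c$ and $a\neq0$.
So only the integrals over $s$ in (\ref{eq:chi}) contribute to $P(\chi_ch)$, and $P(\chi_ch)>0$.
\end{proof}

\appendix
\section*{Appendix}
\setcounter{section}{1}
\setcounter{thm}{0}
\subsection{Supporting Lemmas}

\begin{lem}\label{lem:ball}
In the notation of Section \ref{sec:proofs}, the following hold for every flat with $b\neq0$.
\begin{enumerate}[i.]
\item $P(|s|\leq t)+P(|\omega|\leq t)\leq Ct$ for $t\geq0$. Hence $\E|s|^{-2/3}+\E|\omega|^{-2/3}\leq C$.
\item $P(|s|\leq(1+|a|)t)\geq t/C$ for $0\leq t\leq1$.
\item If $m\geq2$, then $P(|s\omega|\leq t)\geq t\log(1/t)/(C(1+|a|))$ for $0<t\leq1/4$.
\end{enumerate}
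\end{lem}

\begin{proof}
(i) We have $\gamma_F\leq\sup g$. For $m\geq2$, $\varphi_m$ is bounded on $[-1/2,1/2]$, and for $m=1$, $|\omega|=1$.

(ii) The event contains $\{\rho\geq1/2,\ |\varepsilon-U'a|\leq(1+|a|)t/2\}$.
Choose $r_0\leq1/2$ with $g\geq g(0)/2$ on $[-r_0,r_0]$. If $a=0$, the claim follows from the independence of $\rho$ and $\varepsilon$.

If $a\neq0$, then $p\geq2$, and $u:=U'a/|a|$ has density at least $1/C$ on $[-1/2,1/2]$.
Given such a value of $u$, the rest of $U$ is uniform on a sphere of radius at least $\sqrt3/2$ in $a^\perp\supset V$. So $P(\rho\geq1/2\mid u)\geq1/C$.
The probability in question is therefore at least $1/C$ times the area of
\[
	\{(\varepsilon,u):\varepsilon^2+u^2\leq r_0^2,\ \bigl|\varepsilon-|a|u\bigr|\leq(1+|a|)t/2\}.
\]
This is the intersection of a disc with a central strip of width at least $t$, and its area is at least $t/C$.

(iii) We have $\varphi_m\geq1/C$ on $[0,1/2]$. By independence and (ii),
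\[
	P(|s\omega|\leq t)\geq\frac1C\int_t^{1/2}P(|s|\leq t/u)\,du\geq\frac{t}{C(1+|a|)}\log\frac1{2t}.
\]
Finally, $\log(1/(2t))\geq\frac12\log(1/t)$ for $t\leq1/4$.
\end{proof}

\begin{lem}\label{lem:transfer}
Let $Q_n$ be random probability measures and $\nu_n:=\sqrt n(Q_n-P)$.
Suppose that $\|\nu_n\|=O_P(1)$ and $\lim_{\xi\downarrow0}\limsup_n\Pr^*(\osc(\nu_n,\xi)>\eta)=0$ for every $\eta>0$.
Then $R_n:=\sqrt n(T_c(Q_n)-c'\theta_0-Q_n\psi_c)=o_P(1)$.
\end{lem}

\begin{proof}
Otherwise $\Pr^*(|R_n|>\eta)>2\alpha$ infinitely often, for some $\eta,\alpha>0$.
Choose $M$ and $\xi_j>0$ such that
\[
	\limsup_n{\Pr}^*(\|\nu_n\|>M)<\alpha,\qquad\limsup_n{\Pr}^*(\osc(\nu_n,\xi_j)>1/j)<2^{-j}\alpha.
\]
For each $k$ there are then an index $n_k>n_{k-1}$ and an outcome at which $|R_{n_k}|>\eta$, $\|\nu_{n_k}\|\leq M$, and $\osc(\nu_{n_k},\xi_j)\leq1/j$ for all $j\leq k$.
These realizations form a regular sequence, which contradicts Theorem \ref{thm:diff}.
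\end{proof}

\begin{lem}\label{lem:modulus}
With probability at least $1-C/M$, we have $\osc(\Gn,\xi)\leq M(\xi+n^{-1/2})^{1/3}$ for all $\xi\geq0$.
\end{lem}

\begin{proof}
Let a class of functions bounded by $1$ have uniform $L_2$ covering numbers at most $(A/t)^d$ at radius $t$, and second moments at most $\xi\leq1$.
By \cite[Corollary 5.1]{cck2014}, the expected supremum of $|\Gn|$ over the class is at most a constant depending on $A$ and $d$ times $\sqrt{\xi\log(2/\xi)}+n^{-1/2}\log(2/\xi)$.
This applies to differences of indicators of sets in $\cC$. It gives $\E\osc(\Gn,\xi)\leq C\xi^{1/2}\log(2/\xi)$ for $n^{-1/2}\leq\xi\leq1$. Therefore
\[
	\E\sum_{k\geq0:\,2^{-k}\geq n^{-1/2}}2^{k/3}\osc(\Gn,2^{-k})\leq C.
\]
Every $\xi\in[0,1]$ satisfies $\xi\leq2^{-k}\leq2(\xi+n^{-1/2})$ for one of these $k$. The claim follows from Markov's inequality and the monotonicity of $\osc$.
\end{proof}

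\end{document}
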